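\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Eu}{\mathsf{E}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}

\title{Sufficiency of the integrability conditions\\ for evolutionary lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A converse to Adler's necessary integrability conditions is proved for scalar
lattices $u_{,t}=f(u_m,\dots,u_{-m})$ of any order. If $f$ depends on both
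extreme variables, then the lattice has conservation laws of arbitrarily large
order if and only if it has a formal symmetry and a formal conservation law.
The same conditions imply symmetries of arbitrarily large order, provided that
there is no quasi-point symmetry. For one-sided lattices, the existence of a
formal symmetry is equivalent to that of an infinite hierarchy of symmetries.
The function $f$ is an arbitrary locally analytic one.\medskip

\noindent{\em Keywords:} Volterra type lattice, formal symmetry, conservation
law, higher symmetry, characteristic variety\smallskip

\noindent MSC 37K10, 37K60
\end{abstract}

%-------------------------------------------------------------------------------
\section{Introduction}\label{s:i}

The symmetry approach \cite{MSY,Y06} tests an evolutionary equation for
integrability by means of two linear equations
\begin{equation}\label{GR}
 D_t(G)=[f_*,G],\qquad D_t(R)+f_*^\dag R+Rf_*=0
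\end{equation}
for operator series $G$ and $R$, the formal symmetry and the formal
conservation law. We consider them for the scalar lattices
\begin{equation}\label{ut}
 \partial_t(u_n)=f(u_{n+m},\dots,u_{n-m}),\qquad n\in\ZZ,\quad m\ge1.
\end{equation}
Here $G,R$ are series in the inverse shift $T^{-1}$, and such series have no
roots in general. Adler \cite{A14} showed that solutions of the Lax equation do
have roots in a weak sense, so that one can always take $\deg G=m$. He deduced
that symmetries of arbitrarily large order imply the existence of $G$, and that
conservation laws of arbitrarily large order imply the existence of both $G$
and $R$ \cite[Theorems 4 and 6]{A14}. An algorithm which checks these conditions
was given in \cite{A16}. Mikhailov, Novikov and Wang \cite{MNW} found a
perturbative form of the test, which was extended to nonabelian lattices in
\cite{NW}.

All these conditions are necessary ones, and a lattice which passes the test
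must still be shown to have a hierarchy. For $m=1$ this is done by inspection of
Yamilov's list \cite{Y83,Y06}. For $m>1$, lists are known only in special
classes \cite{GYL1,GYL2,MNW}, and the hierarchies are obtained from Lax pairs
or from recursion operators of a particular form \cite{Sergyeyev,Wang,CMW}. We
know of no general converse. The difficulty is that an infinite series cannot
be applied to a function, while the canonical densities, that is, the free
terms of the powers of $G$, may all be trivial.

The main result of this paper (theorem \ref{th:cl}) is the exact converse of
Adler's theorem on conservation laws: {\em for any $m$, solvability of
(\ref{GR}) implies that there are conservation laws of arbitrarily large
order}. For symmetries we obtain the exact converse for one-sided lattices
(theorem \ref{th:one}). In the two-sided case, we prove that (\ref{GR}) implies
an infinite hierarchy of symmetries if the lattice has no quasi-point symmetry,
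which is a twisted version of a point one (theorem \ref{th:sym}). Nothing is
assumed about polynomiality, constant solutions, Lax pairs or Hamiltonian
structures.

The plan is as follows. In section \ref{s:con}, the series $G$ is used to define
two connections. They show that any polynomial in $G$ can be integrated to an
approximate conservation law, with an error which depends on a fixed finite set
of variables. Section \ref{s:B} studies the nonlocal part of these connections.
In section \ref{s:rem} we prove that the errors span a finite-dimensional space,
up to trivial corrections, so that they cancel in suitable linear combinations.
This step uses Gabber's theorem on characteristic varieties \cite{Gabber} and an
elementary form of algebraic microlocalization, cf.\ \cite{Essen}. The
applications are in sections \ref{s:cl} and \ref{s:sym}.

Some questions remain open. We do not know whether the exception in theorem
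\ref{th:sym} ever occurs, or whether finitely many conditions are enough.
Two-sided lattices with different upper and lower orders are not treated.

%-------------------------------------------------------------------------------
\section{Connections defined by a formal symmetry}\label{s:con}

We use the notation of \cite{A14}. The field $\FF$ consists of locally analytic
functions of finitely many variables $u_n$, and
\[
 \partial_j=\partial/\partial u_j,\quad f^{(j)}=\partial_j(f),\quad
 f_n=T^n(f),\quad D_t=\sum f_j\partial_j,\quad \Eu=\sum T^{-j}\partial_j .
\]
It is always assumed that $f^{(m)}\ne0$. All considerations are local. We take
primitives and solve compatible linear systems of Frobenius type freely,
enlarging $\FF$ if necessary.

It is convenient to work with sequences $\xi=(\xi_n)_{n\in\ZZ}$ and matrices
$X=(X_{ni})$. The unit sequences are denoted $e_i$. A function $\xi$ is
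identified with the {\em autonomous} sequence $T^n(\xi)$. The {\em degree} of a
matrix is the supremum of $i-n$ over its nonzero entries. Matrices of degree
$<+\infty$ form a ring, which acts on the sequences vanishing for $n\ll0$. A
{\em series} $\sum a_sT^s\in\FF((T^{-1}))$ is identified with the matrix
$T^n(a_{i-n})$. Then $\dag$ is the transposition and
$\xi_*=(\partial_i\xi_n)$ is the Jacobi matrix. We put $F=f_*$.

A symmetry is a function $g$ with $D_t(g)=Fg$, and its order is $\deg g_*$. A
conservation law is a function $\rho$ with $D_t(\rho)\in\im(T-1)$, and its order
is $\deg\Eu(\rho)_*$. A formal symmetry is a nonconstant series $G$, and a formal
conservation law is a nonzero series $R$, satisfying (\ref{GR}). By
\cite[Corollary 3]{A14}, if a formal symmetry exists then it can be chosen so
that
\[
 \deg G=m,\qquad \deg(F-G)\le0 .
\]
Such a $G$ is fixed from now on. Whenever $R$ is used, we assume
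$f^{(-m)}\ne0$ and put $\hat G=RGR^{-1}$. It follows from (\ref{GR}) that
$D_t(\hat G)=[-F^\dag,\hat G]$ and $\deg(F^\dag+\hat G)\le0$.

Symmetries and conservation laws will be treated in parallel, as the cases
\[
 \text{(s)}\quad A=F,\ \ \tilde G=G;\qquad\qquad
 \text{(c)}\quad A=-F^\dag,\ \ \tilde G=\hat G .
\]
In both cases we define the operator $L=D_t-A$ on sequences, and the operators
\[
 \LL X=D_t(X)-AX+XF,\qquad \EE X=XG-\tilde GX,\qquad \lambda X=XG
\]
on matrices. The last three commute with each other. In the difference
\begin{equation}\label{L0}
 \LL_0X=(\LL-\EE)X=D_t(X)+(\tilde G-A)X+X(F-G)
\end{equation}
both coefficients have degree $\le0$. Note also that
\begin{equation}\label{lead}
 (\LL X)_{n,i+m}=X_{ni}F_{i,i+m}-A_{n,n+m}X_{n+m,i+m}+\dots
\end{equation}
where the dots involve only the diagonals of $X$ above the entry $X_{ni}$. The
commutators with $G$ and $\hat G$ have the same two-term structure. This gives
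the following lemma, which also holds for matrices with entries in a module.

\begin{lemma}\label{l:uni}
Let $X\ne0$ have finite degree and satisfy $\LL X=0$, $[X,G]=0$ or
$[X,\hat G]=0$. Then the set of nonzero entries on its highest diagonal is
invariant under the shift by $m$. In particular, its rows cannot vanish for all
$n\ll0$, its columns cannot vanish for all $i\gg0$, and its degree is attained
in any $m$ consecutive columns. If $X$ is a series over $\FF$, then the degree
determines its leading coefficient up to a constant factor.
\end{lemma}

A series $X$ is called {\em tame}, with the constant $c$, if $X_{ni}$ depends
only on the variables $u_l$ with $i-c\le l\le n+c$. Products of tame series are
tame. For factors of degree $\le0$ the constant does not grow, hence the inverse
of a tame series is tame, and so is any series with constant coefficients in a
tame series of negative degree.

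\begin{lemma}\label{l:tame}
If $X$ is a series of degree $\le c$, where $c\ge0$, and $\LL X$ is tame with the
constant $c$, then $X$ is tame with the constant $c'=c+2m$. In particular, $G$
and $R$ are tame.
\end{lemma}
\begin{proof}
Use descending induction on the diagonals, and let $x=X_{ni}$. By (\ref{lead}),
the expression $F_{i,i+m}x-A_{n,n+m}T^m(x)$ depends only on $u_l$ with
$i-c'\le l\le n+m+c'$, and so do its two coefficients. If $x$ depended on a
variable with $l<i-c'$, then the first such variable would enter only the first
term. If it depended on a variable with $l>n+c'$, then the shift of the last
such variable would enter only the second term. Both cases are impossible.
\end{proof}

Below, $c$ denotes a sufficiently large constant which depends only on $f,G,R$
and may increase from line to line. By lemma \ref{l:tame}, the entries of
$\partial_l(G)$ vanish in the rows $n<l-c$ and in the columns $i>l+c$. Therefore
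the sums
\[
 \Gamma_l=\sum_{k\ge0}G^{-k-1}\partial_l(G)G^k,\qquad
 \Gamma'_l=-\sum_{k\ge0}G^k\partial_l(G)G^{-k-1}
\]
are finite in each entry. They define the connections
$\nabla_l=\partial_l+\Gamma_l$ and $\nabla'_l=\partial_l+\Gamma'_l$, which are
the limits of $G^{-k}\circ\partial_l\circ G^k$ as $k\to\pm\infty$. (Limits of
this kind are familiar from nonstationary linearization in hyperbolic dynamics
\cite{GK}.) The objects built in the same way from $\hat G$ and $\tilde G$ carry
a hat or a tilde. We write $\nabla\xi$ for the matrix with the columns
$\nabla_i\xi$.

\begin{statement}\label{st:con}
The connections $\nabla_l,\nabla'_l$ commute with $G$ and have the following
properties.

{\rm(i)} The degrees of $\Gamma_l,\Gamma'_l$ are $\le0$. The entry
$(\Gamma_l)_{ni}$ vanishes for $n<l-c$ and does not depend on $u_k$ for $k>n+c$.
The entry $(\Gamma'_l)_{ni}$ vanishes for $i>l+c$ and does not depend on $u_k$
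for $k<i-c$. The same is true with hats.

{\rm(ii)} Both $\tilde\Gamma$ and $\tilde\Gamma'$ satisfy the equation
\begin{equation}\label{Gam}
 D_t(\tilde\Gamma_l)+[\tilde\Gamma_l,A]+\sum_kF_{kl}\tilde\Gamma_k=-\partial_l(A).
\end{equation}
Consequently, $\LL(\tilde\nabla\xi)=\tilde\nabla(L\xi)$.

{\rm(iii)} $\Gamma_le_i=\Gamma_ie_l$. In particular, the rows $n<l$ of
$\Gamma_l$ vanish.

{\rm(iv)} $\hat\nabla_l=R\nabla_lR^{-1}$ and $\hat\nabla'_l=R\nabla'_lR^{-1}$.
\end{statement}
\begin{proof}
Telescoping gives $[G,\Gamma_l]=[G,\Gamma'_l]=\partial_l(G)$, which is the
commutation with $G$. In the products which form $(\Gamma_l)_{ni}$ all
intermediate indices are $\le n$, and in those which form $(\Gamma'_l)_{ni}$
they are $\ge i$. Hence (i) follows from tameness.

Since $[\partial_l,D_t]=\sum_kF_{kl}\partial_k$, the operator
$[\tilde\nabla_l,L]-\sum_kF_{kl}\tilde\nabla_k$ is a matrix. It commutes with
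$\tilde G$ and its rows vanish for $n\ll0$, so it is zero by lemma \ref{l:uni}.
This is (ii). For $\tilde\nabla'$ one uses columns instead of rows. The same
argument, applied to the differences of the two sides, proves (iv).

By (\ref{Gam}), the quantities $W^n_{il}=(\Gamma_l)_{ni}-(\Gamma_i)_{nl}$ satisfy
\[
 D_t(W^n_{il})+\sum_k(W^n_{kl}F_{ki}+W^n_{ik}F_{kl})=\sum_kF_{nk}W^k_{il}.
\]
They vanish for $2n-i-l<-c$. If $W^n_{il}\ne0$ with the least possible
$2n-i-l$, then the equation with the indices $n-m,i,l$ reads
$0=F_{n-m,n}W^n_{il}$. This contradiction proves (iii).
\end{proof}

We shall often use the {\em reflection} $u_n\to u_{-n}$, $T\to T^{-1}$. The
series $\bar G=-\hat G^\dag$ and $R^\dag$ solve (\ref{GR}) in $\FF((T))$. Thus
every assertion has a mirror version, obtained by reversing the inequalities
between indices and substituting
\begin{equation}\label{refl}
 (G,\hat G,R,\Gamma_l,\Gamma'_l,\hat\Gamma_l,\hat\Gamma'_l)\ \to\
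 (-\hat G^\dag,-G^\dag,R^\dag,-\hat\Gamma_l'^{\,\dag},-\hat\Gamma_l^\dag,
  -\Gamma_l'^{\,\dag},-\Gamma_l^\dag).
\end{equation}

%-------------------------------------------------------------------------------
\section{The nonlocal part of the connections}\label{s:B}

In this section both $G$ and $R$ are given, and $\LL,\EE$ refer to the case (c).
For each $n$, define the matrices
\[
 (B_1^n)_{ji}=(\Gamma'_j)_{ni},\quad (B_2^n)_{ji}=(\hat\Gamma_i)_{jn},\quad
 B^n=B_1^n+B_2^n,\quad E^n=\EE B^n .
\]
Their degrees are $\le c$. The columns $i>n$ of $B_1^n$ and the rows $j<n$ of
$B_2^n=\hat\nabla e_n$ vanish. The shift $T$ raises all three indices by one.
The right hand side of (\ref{Gam}) contributes $-\partial_i\partial_jf_n$ to the
equation for $B_1^n$ and $+\partial_i\partial_jf_n$ to that for $B_2^n$, so that
\begin{equation}\label{LB}
 \LL B^n=\sum_kF_{nk}B^k .
\end{equation}
Under the reflection (\ref{refl}), $B^n$ and $E^n$ turn into $-(B^n)^\dag$ and
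$-(E^n)^\dag$.

\begin{example}\label{ex}
The substitution $w=\sqrt{u-u_{-1}}$ maps the lattice
$u_{,t}=2\sqrt{(u_1-u)(u-u_{-1})}$ into $w_{,t}=w_1-w_{-1}$. With $N=w_*$, one
can take $G=N^{-1}TN$ and $R=N^\dag N$. Then $\nabla'_l=N^{-1}\circ\partial_l\circ N$
and $\hat\nabla_l=N^\dag\circ\partial_l\circ(N^\dag)^{-1}$, which gives
\[
 (B_1^n)_{ji}=-2\sum_{k\le n}N_{kj}N_{ki},\qquad
 (B_2^n)_{ji}=-2\sum_{k>n}N_{kj}N_{ki}.
\]
Thus $B^n=-2R\ne0$, while $E^n=0$.
\end{example}

We show that in general $E$ can be nonzero only in a very restricted way. Call a
sequence $y$ {\em pointlike} if
\begin{gather}
\label{pl1}
 \partial_l(y_n)=0\quad\text{for }l>n\gg0\text{ and for }l<n\ll0,\\
\label{pl2}
 \partial_{n+m}(y_{n+m})-\partial_n(y_n)+\sum_ky_k\,\partial_k(\log F_{n,n+m})=0
 \quad\text{for }n\gg0 .
\end{gather}
Such sequences form a vector space over $\FF$.

\begin{statement}\label{st:pl}
For any $i,j$, the sequence $(E^n_{ji})_{n\in\ZZ}$ is pointlike.
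\end{statement}
\begin{proof}
The matrices $K^{jl}=[\nabla'_j,\nabla_l]$ have degree $\le0$ and commute with
$G$. We have $\nabla_le_i=\nabla_ie_l$, and $\nabla'_je_l=0$ for $l>j+c$.
Therefore
\begin{equation}\label{K}
 \nabla_l\nabla'_je_i=K^{ji}e_l-K^{jl}e_i,\qquad l>j+c .
\end{equation}
If also $i>j+c$, then the left hand side is zero and $K^{jl}e_i=K^{ji}e_l$. The
components of this sequence with numbers $<l$ vanish. Taking $m$ consecutive
values of $i$, we find from lemma \ref{l:uni} that $\deg K^{jl}\le j+c+m-l$.
This ensures the convergence of all sums below. For $i>j+c$ and $l>j+c+m$,
\[
 \sum_kG_{kl}K^{jk}e_i=K^{ji}Ge_l=GK^{jl}e_i .
\]
Hence $\sum_kG_{kl}K^{jk}=GK^{jl}$ by lemma \ref{l:uni}. By statement
\ref{st:con}(iv), the reflection (\ref{refl}) turns $K^{lj}$ into
$(RK^{jl}R^{-1})^\dag$. So the mirror version of the last identity is
\begin{equation}\label{Len}
 \sum_k\hat G_{jk}K^{kl}=K^{jl}G,\qquad l>j+c+m .
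\end{equation}

For $n>j+m$, the matrix $B_2^n$ does not contribute to $E^n_{ji}$. Thus
$E^n_{ji}=y_n$ for these $n$, where $y$ is the finite sum
\[
 y=\sum_kG_{ki}\nabla'_je_k-\sum_k\hat G_{jk}\nabla'_ke_i .
\]
For large $l$, the coefficients of its nonzero terms do not depend on $u_l$.
Apply $\nabla_l$ and use (\ref{K}). The terms with $K^{jl}$ and $K^{kl}$ cancel by
(\ref{Len}), and we obtain
\[
 \nabla_ly=Ze_l,\qquad Z=\sum_kG_{ki}K^{jk}-\sum_k\hat G_{jk}K^{ki},
\]
where $\deg Z\le0$ and $[Z,G]=0$. The components $n<l$ of this equation give
$\partial_l(y_n)=0$. The component $n=l$ gives
\[
 \partial_n(y_n)+\sum_k(\Gamma_k)_{nn}y_k=Z_{nn}.
\]
The highest diagonals of the equations $[Z,G]=0$ and
$\partial_k(G)=[G,\Gamma_k]$ are
\[
 Z_{n+m,n+m}=Z_{nn},\qquad
 \partial_k(\log F_{n,n+m})=(\Gamma_k)_{n+m,n+m}-(\Gamma_k)_{nn},
\]
and (\ref{pl2}) follows. The second half of (\ref{pl1}) is the mirror version of
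the first half.
\end{proof}

A nonzero sequence $y$ is called a {\em quasi-point symmetry} if, for some
$\beta\in\FF$ and $j\in\ZZ$,
\begin{equation}\label{qp}
 D_t(y)=Fy+\beta y,\qquad T^m(y_n)=\frac{T^j(f^{(m)})}{f^{(m)}}\,y_{n+m},
\end{equation}
and the ratios $y_k/y_n$ with $n<k$, $y_n\ne0$ depend only on $u_n,\dots,u_k$.
Corollary \ref{cor} explains the name.

\begin{statement}\label{st:Pi}
There is an operator
\begin{equation}\label{Pi}
 \Pi=\Pi(\EE)=\EE^q+\pi_{q-1}\EE^{q-1}+\dots+\pi_1\EE,\qquad
 q\ge1,\quad\pi_s\in\CC[[\lambda^{-1}]],
\end{equation}
such that $\Pi B^n=0$ for all $n$. If $E\ne0$, then the lattice has a
quasi-point symmetry.
\end{statement}
\begin{proof}
Let $\mathcal Y$ be the space of the families $Y=(Y^n)$ obtained from $E$ by
applying the operators from $\CC((\lambda^{-1}))[\EE]$. Put
$\deg Y=\max_n\deg Y^n$. Each $Y$ is covariant under the shift and satisfies
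(\ref{LB}), and all sequences $(Y^n_{ji})_n$ are pointlike. By (\ref{L0}) and
(\ref{LB}),
\begin{equation}\label{EY}
 \EE Y^n=\sum_kF_{nk}Y^k-\LL_0Y^n ,
\end{equation}
so $\EE$ does not raise the degree.

Let $Q_s$ be the space over $\CC$ of the sequences $y_n=Y^n_{0s}$ with
$\deg Y\le s$. By covariance, $y=0$ if and only if $\deg Y<s$. The highest
diagonal of (\ref{LB}) gives
\begin{equation}\label{tw}
 T^m(y_n)=\alpha_sy_{n+m},\qquad \alpha_s=-T^s(f^{(m)})/T^m(f^{(-m)}).
\end{equation}

We claim that $\dim Q_s<\infty$. For each residue class modulo $m$ on which $Q_s$
does not vanish, fix $\hat y\in Q_s$ which is nonzero on it. For $y\in Q_s$ and
$n$ in this class, put $v_n=y_n/\hat y_n$. Then $T^m(v_n)=v_{n+m}$, and
(\ref{pl1}) shows that $v_n$ depends on $u_n$ only. By (\ref{tw}), the equations
(\ref{pl2}) for $n$ and for $n+m$ are equivalent as soon as $n$ exceeds a bound
which depends only on $\alpha_s$. So (\ref{pl2}) holds beyond this bound for all
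$y\in Q_s$. It has the form
\[
 \hat y_{n+m}v'_{n+m}+a_0v_{n+m}=a_1\psi_1+\dots+a_p\psi_p ,
\]
where the $a_\mu\in\FF$ do not depend on $y$, and the functions $\psi_\mu$
(namely $v'_n$ and $v_k$ with $k<n+m$) do not depend on $u_{n+m}$. Apply a
nonzero operator from $\FF[\partial_{n+m}]$ which annihilates $a_1,\dots,a_p$. We
get a linear ordinary differential equation for $v_{n+m}$, the same for all $y$.
This proves the claim.

The operator $\lambda$ raises the degree by exactly $m$. Hence the families of
degree $\le0$ form a finitely generated $\CC[[\lambda^{-1}]]$-module, with the
generators corresponding to bases of $Q_{1-m},\dots,Q_0$. This module is
invariant under $\EE$ and spans $\mathcal Y$. By the Cayley--Hamilton theorem,
some monic polynomial in $\EE$ over $\CC[[\lambda^{-1}]]$ annihilates $E$. Its
product with $\EE$ is the required $\Pi$.

If $E\ne0$, then some $Q_s$ is nonzero. By (\ref{EY}), $\EE$ acts on it as
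$y\mapsto Fy-D_t(y)-by$ with $b\in\FF$. An eigenvector $y$ satisfies the first
equation (\ref{qp}). By (\ref{tw}), the ratios $y_k/y_n$ are covariant under
$T^m$, so (\ref{pl1}) shows that they depend only on $u_n,\dots,u_k$. Finally, if
$R=rT^l+\dots$, then $T^m(r)=\alpha_lr$. Therefore the sequence
$T^{-l}(y_{n+l}/r)$ is a quasi-point symmetry with $j=s-l$.
\end{proof}

We shall use $\Pi$ through the following property of the matrices
$C^k=\Pi(\tilde\nabla e_k)$:
\begin{equation}\label{C}
 \begin{gathered}
 C^k_{ni}=0\ \text{ unless }\ i-c\le k\le n+c,\\
 C^k_{ni}\ \text{ depends only on }u_l\text{ with }i-c\le l\le n+c .
 \end{gathered}
\end{equation}
In the case (c) we have $C^k=\Pi B_2^k=-\Pi B_1^k$. By statement
\ref{st:con}(i), the first expression gives the upper bounds in (\ref{C}) and the
second one gives the lower bounds. In the case (s), which does not require $R$,
we simply take $\Pi=\EE$. Then $\nabla e_k=\Gamma_k$ and $C^k=-\partial_k(G)$, so
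(\ref{C}) holds as well.

%-------------------------------------------------------------------------------
\section{Removal of the remainder}\label{s:rem}

Let $\DD=\FF[\partial_j,\,j\in\ZZ]$ be the ring of differential operators,
filtered by order. In all $\DD$-modules below, each element is annihilated by
almost all $\partial_j$, so that $D_t$ acts on them. For such an element $x$ we
have $\DD x=\DD_Wx$, where $\DD_W=\FF[\partial_j,\,j\in W]$ and $W$ is any large
finite interval. Let $I(x)\subset\FF[p_j,\,j\in W]$ be the ideal generated by the
principal symbols of the operators annihilating $x$. For a module $M$, put
\[
 M^j=\{x\in M\mid p_j\in\sqrt{I(x)}\}.
\]
The characteristic variety does not depend on the choice of a good filtration,
and it is additive in exact sequences \cite{Bjork}. Hence $M^j$ is a submodule,
$(M/M^j)^j=0$, and $x$ belongs to all $M^j$ if and only if
$\dim_\FF\DD x<\infty$.

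Gabber's theorem \cite{Gabber} concerns a filtered $\mathbb Q$-algebra whose
associated graded ring is commutative and Noetherian. It states that, for any
finitely generated module with a good filtration, the radical of the annihilator
of the graded module is closed under the Poisson bracket. The same is then true
for its minimal primes. We apply this to $\DD_W$ and $I(x)$.

\begin{lemma}\label{l:nu}
Let $N$ be a finitely generated module with $N^0=0$. Then there is a function
$\nu:N\to\ZZ\cup\{-\infty\}$, equal to $-\infty$ only at zero, such that
\begin{gather*}
 \nu(ax+by)\le\max(\nu(x),\nu(y))\quad(a,b\in\FF),\qquad
 \nu(\partial_jx)\le\nu(x)+1,\\
 \nu(D_tx)=\nu(\partial_0x)=\nu(x)+1 .
\end{gather*}
\end{lemma}
\begin{proof}
Let $\ord x$ be the least order of the operators needed to express $x$ through
fixed generators. Put $S=D_t\partial_0$ and
\[
 \nu(x)=\lim_{k\to\infty}\bigl(\ord(S^kx)-2k\bigr).
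\]
The limit exists because the sequence is nonincreasing. If $a$ is an operator of
order $r$, then $S^ka=\sum_l\binom kl(\ad_S^la)S^{k-l}$, where $\ad_S^la$ has order
$\le r+l$. Hence
\[
 \ord(S^kax)-2k\le\max_l\bigl(r-l+\ord(S^{k-l}x)-2(k-l)\bigr),
\]
and therefore $\nu(ax)\le\nu(x)+r$. This gives both inequalities. The equalities
follow, since $\nu(Sx)=\nu(x)+2$ and $\partial_0D_t-S$ has order $\le1$.

Suppose that $x\ne0$ and $\nu(x)=-\infty$. Let $\partial_jx=0$ for $|j|>r$, and
take $W\supset[-r,r+m]$. By the Artin--Rees lemma, the filtration induced on
$\DD x$ is good. So, for some $k$, the element $S^kx$ is obtained from $x$ by an
operator of order $<2k$. This means that $(p_0\sigma)^k\in I(x)$, where
$\sigma=\sum_{j\in W}f_jp_j$. Since $x\notin N^0$, there is a minimal prime
$\mathfrak p$ of $I(x)$ with $p_0\notin\mathfrak p$, and then
$\sigma\in\mathfrak p$. Let $l$ be the largest index with $p_l\notin\mathfrak p$;
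clearly $l\le r$. By Gabber's theorem, $\mathfrak p$ contains
\[
 \{p_{l+m},\sigma\}=\sum_{j\ge l}F_{j,l+m}p_j\equiv F_{l,l+m}p_l \pmod{\mathfrak p},
\]
which is a contradiction.
\end{proof}

\begin{theorem}\label{th:rem}
In either of the cases {\rm(s), (c)}, let functions $\xi$ and series $H$ depend
linearly on $P\in\CC[G]$. Assume that, with a constant $c$ independent of $P$,

{\rm(i)} $\eta=L\xi$ depends only on $u_{-c},\dots,u_c$;

{\rm(ii)} $\EE H=0$ and $\deg(\xi_*-H)\le c$;

{\rm(iii)} either $f^{(-m)}\ne0$, the series $R$ exists and the mirror version of
{\rm(ii)} holds, or we are in the case {\rm(s)} and $f=f(u_m,\dots,u_0)$.

\noindent Then, for $P$ in a subspace of finite codimension, there are functions
$\chi$ of a fixed finite set of variables, linear in $P$, such that
$L(\xi-\chi)=0$.
\end{theorem}
\begin{proof}
Let $M$ be the $\DD$-module of the linear maps $\CC[G]\to\FF$ whose values depend
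on a finite set of variables, fixed for each map. Then $\eta_n\in M$ and
$T(M^j)=M^{j+1}$. If $x$ lies in all $M^j$, then its values satisfy a fixed linear
system of finite type, so $x$ is a map of finite rank.

{\em Step 1. An equation which involves only the remainder.} For any sequence
$\zeta$ with $\deg\zeta_*<\infty$, put
\[
 \Phi(\zeta)=\Pi(\zeta_*)+\sum_k\zeta_kC^k .
\]
By (\ref{C}), each entry of this matrix involves finitely many $\zeta_k$. If
$\zeta_k=0$ for $k\ll0$, then $\Phi(\zeta)=\Pi(\tilde\nabla\zeta)$. Hence statement
\ref{st:con}(ii) implies $\LL\Phi(\zeta)=\Phi(L\zeta)$ for all $\zeta$.

Consider the series $U=\Phi(\xi)$. Since $\Pi$ is divisible by $\EE$, condition
(ii) shows that $\deg U$ is bounded uniformly in $P$. By (i) and (\ref{C}), the
series $\LL U=\Phi(\eta)$ is tame, also uniformly. By lemma \ref{l:tame}, $U$ is
tame with a constant independent of $P$. So its entries belong to $M$, and
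$U_{ni}\in M^0$ if $n<-c$ or $i>c$.

{\em Step 2. An estimate.} We pass to $M/M^0$, where $\eta_n=0$ for $|n|>c$. Let
$N$ be the submodule generated by the $\eta_n$, and let $\nu$ be given by lemma
\ref{l:nu}. A family of elements of $N$ is called bounded if $\nu$ is bounded
from above on it.

The equation $L\phi=\eta$ expresses $\phi_{n+m}$ through the previous terms. So it
has a unique solution with $\phi_n\in N$ and $\phi_n=0$ for $n\ll0$. By induction,
$\partial_l\phi_n=0$ for $l>n+c$. Thus the matrix $Z=\tilde\nabla\phi$ has finite
degree, its rows vanish for $n\ll0$, and $\LL Z=\tilde\nabla\eta$ is bounded. The
matrices $\Pi Z$ and $U$ satisfy the same equation $\LL X=\Phi(\eta)$, and the rows
of both vanish for $n\ll0$. By lemma \ref{l:uni} they coincide. Hence the columns
$i>c$ of $\Pi Z$ vanish.

The difference $\Pi(\EE)-\Pi(-\LL_0)$ is divisible by $\LL=\EE+\LL_0$. Therefore
$\Pi(-\LL_0)Z$ is bounded in the columns $i>c$. By (\ref{L0}) and (\ref{Pi}), its
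entry $(n,i)$ is equal to $\pm D_t^q(Z_{ni})$ plus a linear combination over $\FF$
of the elements
\[
 D_t^s(Z_{n'i'}),\qquad s<q,\quad n'\le n,\quad i'\ge i .
\]
For given $n$ and $i>c$, only finitely many $Z_{n'i'}$ with $n'\le n$, $i'\ge i$ are
nonzero. Choose one with the largest $\nu$. The corresponding entry of
$\Pi(-\LL_0)Z$ has $\nu$ exactly equal to $\nu(Z_{n'i'})+q$. It follows that $Z$ is
bounded in the columns $i>c$.

By (\ref{lead}), the equation $\LL Z=\tilde\nabla\eta$ expresses each column of $Z$
through the columns to the right of it and their $t$-derivatives. After finitely
many steps we conclude that the column
\[
 Z_{n0}=\partial_0\phi_n+\sum_{k\le n}(\tilde\Gamma_0)_{nk}\phi_k
\]
is bounded. If $\phi_n\ne0$ and $\nu(\phi_n)\ge\nu(\phi_k)$ for all $k<n$, then
$\nu(Z_{n0})=\nu(\phi_n)+1$. Hence $\phi$ is bounded.

{\em Step 3. The support of $\phi$ is finite.} In the one-sided case,
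$D_t\phi_n=\sum_{k\ge n}F_{nk}\phi_k$ for $n>c$. If some $\phi_n$ with $n>c$ were
nonzero, then this equation would fail for the one with the largest $\nu$. In
the two-sided case, the mirror version of steps 1 and 2 gives a bounded solution
$\bar\phi$ of $L\bar\phi=\eta$ which vanishes for $n\gg0$. The difference
$y=\phi-\bar\phi$ is bounded and satisfies $D_ty=Ay$, so $y=0$ for the same reason.

{\em Step 4. Construction of $\chi$.} Lift the nonzero $\phi_n$ to $M$ and choose
$b$ such that $\partial_l\phi_n=0$ for $|l-n|>b$. The shifted sequences
$\phi^j_n=T^j(\phi_{n-j})$ have the same property and satisfy
\[
 L\phi^j\equiv\eta\pmod{M^j},\qquad j\in\ZZ .
\]
Consider the module $X$ with the generators $x_n$ and the relations
\[
 \partial_lx_n=0\quad(|l-n|>b),\qquad Lx=0 .
\]
For any $j$, the generators with $n\ll0$ lie in $X^j$, and the others are
expressed through them. So $X=X^j$ for all $j$, and $\DD x_0$ is
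finite-dimensional. Let $a_1,\dots,a_p$ generate the annihilator of $x_0$ in
$\DD_{[-b,b]}$. There are operators $d_{\mu n}\in\DD$ such that
$a_\mu x_0=\sum_nd_{\mu n}(Lx)_n$ by virtue of the first group of relations alone.
Put $z_\mu=\sum_nd_{\mu n}\eta_n\in M$ and consider the system
\begin{equation}\label{chi}
 a_\mu\chi=z_\mu\quad(\mu=1,\dots,p),\qquad \partial_l\chi=0\quad(|l|>b).
\end{equation}
It is of finite type and involves finitely many variables. So it has finitely
many compatibility conditions, each of the form $\sum d_\mu z_\mu=0$ with
$d_\mu\in\DD$. For every $j$, the element $\phi^j_0$ solves (\ref{chi}) modulo $M^j$.
Hence the left hand sides of these conditions lie in all $M^j$ and have finite
rank. We restrict all maps to their common kernel, on which (\ref{chi}) has a
solution $\chi$, linear in $P$.

Modulo $M^j$, the difference $\chi-\phi^j_0$ solves the homogeneous system, so it
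generates a finite-dimensional module. Since $(M/M^j)^j=0$, we get
$\chi\equiv\phi^j_0\pmod{M^j}$ for all $j$. Shifting gives
$T^n(\chi)\equiv\phi^j_n\pmod{M^j}$. Therefore $\eta-L\chi$ lies in all $M^j$, and
it vanishes on a subspace of finite codimension.
\end{proof}

%-------------------------------------------------------------------------------
\section{Conservation laws}\label{s:cl}

\begin{theorem}\label{th:cl}
A lattice (\ref{ut}) with $f^{(\pm m)}\ne0$ has conservation laws of arbitrarily
large order if and only if it has a formal symmetry and a formal conservation
law. More precisely, given $G$ and $R$, there are conservation laws of the orders
$\deg R+km$ for all sufficiently large $k$.
\end{theorem}
\begin{proof}
The necessity is \cite[Theorem 6]{A14}. To prove the sufficiency, we work in the
case (c). For $P\in\CC[G]$, the series $H=RP$ satisfies $\LL H=\EE H=0$. By
statement \ref{st:con}(iv), $\partial_l(H)=H\Gamma_l-\hat\Gamma_lH$. In the rows
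$n<l-c$ the second term vanishes. Statement \ref{st:con}(iii) and the reflection
now give
\begin{equation}\label{closed}
 \partial_lH_{ni}=\partial_iH_{nl}\quad(i,l>n+c),\qquad
 \partial_kH_{ji}=\partial_jH_{ki}\quad(j,k<i-c),
\end{equation}
with $c$ independent of $P$. These relations also hold for any Hessian
$\Eu(\rho)_*$.

Let a series of degree $s>c$ satisfy (\ref{closed}). Then its leading coefficient
$a$ depends only on $u_0,\dots,u_s$. Choose $\rho_s(u_s,\dots,u_0)$ with
$\partial_0\partial_s\rho_s=a$. Subtracting $\Eu(\rho_s)_*$ lowers the degree and
preserves (\ref{closed}). Repeating this, we find $\rho$ such that
$\xi=\Eu(\rho)$ satisfies $\deg(\xi_*-H)\le c$. We do it for the powers of $G$ and
extend by linearity. Since $\xi_*$ is symmetric, the mirror condition holds with
$H^\dag$.

The function $\eta=L\xi$ is equal to $\Eu(D_t(\rho))$, and
\begin{equation}\label{eta}
 (\eta_*)_{ji}=(\LL\xi_*)_{ji}+\sum_k\xi_k\,\partial_j\partial_if_k .
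\end{equation}
Since $\LL\xi_*=\LL(\xi_*-H)$, the degree of $\eta_*$ is bounded uniformly in $P$.
As $\eta_*$ is symmetric, $\eta$ depends on a fixed finite set of variables. By
theorem \ref{th:rem}, we have $L(\xi-\chi)=0$ on a subspace of finite codimension,
where $\chi$ depends on a fixed finite set of variables.

Formula (\ref{eta}) for $\xi-\chi$ shows that $\LL(\xi-\chi)_*$ is symmetric. The
operator $\LL$ commutes with the transposition, so
$\omega=\chi_*-\chi_*^\dag$ satisfies $\LL\omega=0$. The degree of a nonzero
$\omega$ is nonnegative and uniformly bounded. By lemma \ref{l:uni}, such
operators lie in a finite-dimensional space. Thus $\chi_*$ is symmetric on a
smaller subspace of finite codimension.

We now use the local exactness of the difference variational complex \cite{HM}: a
function with a symmetric Jacobi matrix lies in the image of $\Eu$, and
$\ker\Eu=\CC\oplus\im(T-1)$. It gives $\xi-\chi=\Eu(\tilde\rho)$ with
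$D_t(\tilde\rho)\in\CC\oplus\im(T-1)$. One more linear condition on $P$ removes the
constant. Any subspace of finite codimension in $\CC[G]$ contains polynomials of
every sufficiently large degree $k$. For such a polynomial, $\tilde\rho$ is a
conservation law of order $\deg H=\deg R+km$.
\end{proof}

\begin{remark}
The lattice $u_{,t}=u_1-u_{-1}$ is mentioned in \cite[Section 5]{A14} as having
$R=1$ but no conservation laws of positive order. In fact it agrees with the
theorem, because $D_t(uu_k)=(T-1)(uu_{k-1}+u_{-1}u_k)$. Its canonical densities
for $G=T$ all vanish, so these conservation laws cannot be obtained as residues.
\end{remark}

%-------------------------------------------------------------------------------
\section{Higher symmetries}\label{s:sym}

Now we apply theorem \ref{th:rem} in the case (s), with $H=P$. For $P\in\CC[G]$ we
have $\partial_l(P)=[P,\Gamma_l]=[P,\Gamma'_l]$. By statement \ref{st:con},
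\begin{equation}\label{dP}
 \partial_lP_{ni}=\partial_iP_{nl}\quad(i,l>n),\qquad
 \partial_jP_{ni}=-(\Gamma'_jP)_{ni}\quad(i>j+c).
\end{equation}
Also, for any function $g$,
\begin{equation}\label{Lg}
 (Lg)_*=\LL g_*-\sum_kT^k(g)\,\partial_k(F).
\end{equation}
So, if $\deg(g_*-P)\le c$, then the degree of $(Lg)_*$ is bounded uniformly in $P$.

\begin{theorem}\label{th:one}
A lattice $u_{,t}=f(u_m,\dots,u_0)$ with $f^{(m)}\ne0$ has symmetries of
arbitrarily large order if and only if it has a formal symmetry. In this case
there are symmetries of the orders $km$ for all sufficiently large $k$.
\end{theorem}
\begin{proof}
The necessity is \cite[Theorem 4]{A14}. For the converse, we first show that
$(\Gamma'_j)_{ni}=0$ for $n>j$. Otherwise, choose such a nonzero entry with the
largest $i-j$. Since $F_{nk}=0$ for $k<n$, the entry $(n,i+m)$ of equation
(\ref{Gam}) for $\Gamma'_j$ reduces to $(\Gamma'_j)_{ni}F_{i,i+m}=0$, which is a
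contradiction. By (\ref{dP}), the system
\[
 \partial_ig=P_{0i}\quad(i>c),\qquad \partial_jg=0\quad(j<0)
\]
is therefore compatible. For its solution, $Lg$ does not depend on $u_j$ with
$j<0$, and by (\ref{Lg}) it depends on a fixed finite set of variables. Theorem
\ref{th:rem} gives the symmetries $g-\chi$.
\end{proof}

\begin{theorem}\label{th:sym}
Let a lattice (\ref{ut}) with $f^{(\pm m)}\ne0$ have a formal symmetry and a formal
conservation law. If $E=0$, then it has symmetries of the orders $km$ for all
sufficiently large $k$. In particular, this is so if the lattice has no
quasi-point symmetry.
\end{theorem}
\begin{proof}
Put $\hat P=RPR^{-1}$ and $\bar P=-\hat P^\dag$; the latter is a polynomial in
$\bar G$. For $j<n<i$ and $i>j+c$, formula (\ref{dP}) and the relation
$\partial_i(\hat P)=[\hat P,\hat\Gamma_i]$ give
\[
 \partial_jP_{ni}=-(B_1^nP)_{ji},\qquad \partial_i\bar P_{nj}=-(\hat PB_2^n)_{ji}.
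\]
The row $j$ of $B_2^n$ and the column $i$ of $B_1^n$ vanish, hence
\[
 \partial_i\bar P_{nj}-\partial_jP_{ni}=(B^nP-\hat PB^n)_{ji}.
\]
If $E=0$, then $B^nG=\hat GB^n$ and the right hand side is zero. Together with the
first relation (\ref{dP}) and its mirror version, this shows that the system
\[
 \partial_ig=P_{0i}\quad(i>c),\qquad \partial_jg=\bar P_{0j}\quad(j<-c)
\]
is compatible. Its solution satisfies condition (ii) of theorem \ref{th:rem} and
the mirror condition. By (\ref{Lg}) and its mirror version, it satisfies condition
(i) as well. So $g-\chi$ are the required symmetries. The last assertion follows
from statement \ref{st:Pi}.
\end{proof}

Example \ref{ex} shows that $E$ may vanish even when a point symmetry, in that
case $y_n=1$, is present. In two broad cases, quasi-point symmetries are
ordinary point ones. This yields a Noether type theorem which needs no
Hamiltonian structure.

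\begin{corollary}\label{cor}
Let a lattice (\ref{ut}) with $f^{(\pm m)}\ne0$ have conservation laws of
arbitrarily large order. Assume that it has a formal symmetry of degree $1$, or
that $\partial_m\partial_{-m}\log f^{(m)}\ne0$. Then it has symmetries of
arbitrarily large order, or a nonzero point symmetry
$\partial_\tau(u_n)=e^{-\beta t}y_n(u_n)$ with $\beta\in\CC$ and with the functions
$y_n(\cdot)$ of period $m$ in $n$.
\end{corollary}
\begin{proof}
By theorems \ref{th:cl} and \ref{th:sym}, it suffices to consider a quasi-point
symmetry $y$. Put $a=f^{(m)}$. If $y_n\ne0$, then (\ref{qp}) gives
\[
 (T^j-1)\log a+\log(y_{n+m}/y_n)=(T^m-1)\log y_n .
\]
The operator $\sum_s\partial_m\partial_{-m}T^{sm}$ annihilates the right hand side
and any function of $m+1$ consecutive variables. If $m\nmid j$, it also annihilates
$T^j(\log a)$, and we get $\partial_m\partial_{-m}\log a=0$. So, under either
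assumption, some power of a formal symmetry has degree $j$.

The leading coefficient $b$ of this power satisfies $T^m(b)/b=T^j(a)/a$. Replacing
$y$ by $y/b$, we obtain $T^m(y_n)=y_{n+m}$. Then $T^m(\beta)=\beta$, so $\beta$ is a
constant. Finally, $T^m(y_n)/y_n$ depends only on $u_n,\dots,u_{n+m}$, hence $y_n$
depends on $u_n$ only.
\end{proof}

%-------------------------------------------------------------------------------
\begin{thebibliography}{99}\small

\bibitem{A14} V.E. Adler. Necessary integrability conditions for evolutionary
lattice equations. {\em Theoret. Math. Phys.} {\bf 181} (2014) 1367--1382.
Statements are numbered as in arXiv:1406.1522.

\bibitem{A16} V.E. Adler. Integrability test for evolutionary lattice equations
of higher order. {\em J. Symbolic Comput.} {\bf 74} (2016) 125--139.

\bibitem{Bjork} J.-E. Bj\"ork. {\em Rings of differential operators.}
North-Holland, 1979.

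\bibitem{CMW} S. Carpentier, A.V. Mikhailov, J.P. Wang. Rational recursion
operators for integrable differential-difference equations. {\em Commun. Math.
Phys.} {\bf 370} (2019) 807--851.

\bibitem{Essen} A. van den Essen. Modules with regular singularities over
filtered rings. {\em Publ. RIMS} {\bf 22} (1986) 849--887.

\bibitem{Gabber} O. Gabber. The integrability of the characteristic variety.
{\em Amer. J. Math.} {\bf 103} (1981) 445--468.

\bibitem{GYL1} R.N. Garifullin, R.I. Yamilov, D. Levi. Classification of
five-point differential-difference equations. {\em J. Phys. A} {\bf 50} (2017)
125201.

\bibitem{GYL2} R.N. Garifullin, R.I. Yamilov, D. Levi. Classification of
five-point differential-difference equations II. {\em J. Phys. A} {\bf 51} (2018)
065204.

\bibitem{GK} M. Guysinsky, A. Katok. Normal forms and invariant geometric
structures for dynamical systems with invariant contracting foliations. {\em
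Math. Res. Lett.} {\bf 5} (1998) 149--163.

\bibitem{HM} P.E. Hydon, E.L. Mansfield. A variational complex for difference
equations. {\em Found. Comput. Math.} {\bf 4} (2004) 187--217.

\bibitem{MNW} A.V. Mikhailov, V.S. Novikov, J.P. Wang. Perturbative symmetry
approach for differential-difference equations. {\em Commun. Math. Phys.}
{\bf 393} (2022) 1063--1104.

\bibitem{MSY} A.V. Mikhailov, A.B. Shabat, R.I. Yamilov. The symmetry approach to
the classification of nonlinear equations. Complete lists of integrable systems.
{\em Russian Math. Surveys} {\bf 42}:4 (1987) 1--63.

\bibitem{NW} V.S. Novikov, J.P. Wang. Integrability of nonabelian
differential-difference equations: the symmetry approach. arXiv:2404.02326.

\bibitem{Sergyeyev} A. Sergyeyev. Why nonlocal recursion operators produce local
symmetries: new results and applications. {\em J. Phys. A} {\bf 38} (2005)
3397--3407.

\bibitem{Wang} J.P. Wang. Recursion operator of the Narita--Itoh--Bogoyavlensky
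lattice. {\em Stud. Appl. Math.} {\bf 129} (2012) 309--327.

\bibitem{Y83} R.I. Yamilov. Classification of discrete evolution equations.
{\em Uspekhi Mat. Nauk} {\bf 38}:6 (1983) 155--156.

\bibitem{Y06} R.I. Yamilov. Symmetries as integrability criteria for differential
difference equations. {\em J. Phys. A} {\bf 39} (2006) R541--R623.

\end{thebibliography}
\end{document}
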